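\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),leftmargin=*,itemsep=1pt}
\setlist[itemize]{leftmargin=*,itemsep=1pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}\newcommand{\bL}{\mathbb L}\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
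\newcommand{\sB}{\mathsf B}\newcommand{\sD}{\mathsf D}\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}\newcommand{\sQ}{\mathsf Q}\newcommand{\sDe}{\mathsf\Delta}
\newcommand{\fm}{\mathfrak m}\newcommand{\fq}{\mathfrak q}\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\epsilon}\newcommand{\ka}{\kappa}\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\old}{\mathrm{old}}

\title{The Small Field Parabolic Flow for Bosonic Many--body Models:\\
\Large A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Balaban, Feldman, Kn\"orrer and Trubowitz proved that, in a small field
approximation, the block spin flow of a weakly interacting lattice Bose gas
forms a ``Mexican hat'' potential well. We give a short proof of their
theorem, with all of the required operator estimates. At each step, one fixed
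point argument absorbs every term of degree at most six into the couplings.
The remainder then has degree at least eight and contracts under scaling
without the help of derivative fields.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the dominant part of the effective action}

Bosons on $\Z^3$ with a weak repulsion are expected to condense at low
temperature once the chemical potential exceeds a critical value. Balaban,
Feldman, Kn\"orrer and Trubowitz have developed a renormalization group
approach to this problem. In \cite{UV} they write the partition function as an
integral over complex fields on a $1+3$ dimensional lattice. They then apply
block spin transformations to the small field part of that integral, and follow
the effective action until a pronounced potential well has formed. The result
is \cite[Theorem 1.17]{PAR1}. Its proof, the only one we know of, occupies
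\cite{PAR1,PAR2} and rests on the companion papers \cite{BGE,POA,BS,SUB}. See
\cite{Ov} for a survey. We prove the whole theorem here without using any
result of these papers. We begin by recalling the setting of \cite{PAR1}.

Fix an odd integer $L$, an even integer $\fq\ge4$, and two powers
$L_{\rm tp},L_{\rm sp}$ of $L$. Set
\[
\bL(u_0,\mathbf u)=(L^2u_0,L\mathbf u),\qquad
\cX_0=(\Z/L_{\rm tp}\Z)\times(\Z^3/L_{\rm sp}\Z^3),\qquad \cX_n=\bL^{-n}\cX_0 .
\]
Let $\La_n\subset\cX_n$ be the sublattice of points with integer coordinates.
We only consider those $n$ for which it is defined, that is
$L^{2n}\le L_{\rm tp}$ and $L^n\le L_{\rm sp}$. On any lattice, $\int du$ is the
sum times the cell volume, kernels refer to $\int du$,
$\ip fg=\int fg\,du$, $A^*$ is the transpose of $A$, and
$\partial_0,\dots,\partial_3$ are the forward difference quotients. A field is a
pair $(\psi_*,\psi)$ of independent complex functions. As an argument it is
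abbreviated to $\psi$.

\begin{definition}[Scaling and averaging]
\begin{enumerate}
\item $(\bS\psi)(u)=L^{3/2}\psi(\bL u)$ and $(\bS F)(\psi)=F(\bS^{-1}\psi)$.
Note that $\bS^*=L^{-2}\bS^{-1}$.
\item Let $q$ be the $\fq$--fold convolution power of the uniform probability on
the centred box of $L^2\times L\times L\times L$ points in $\Z^4$. For $\psi$ on
$\La_n$, $Q\psi$ is the restriction of $q*\psi$ to $\bL\La_{n+1}$.
\item With the kinetic energy $h_0$ of \S\ref{sec:start}, set
$D_0=1-e^{-h_0}-e^{-h_0}\partial_0$, $Q_0=1$, $b_0=0$ and
\begin{equation}\label{eq:rec}
D_{n+1}=L^2\bS D_n\bS^{-1},\quad Q_{n+1}=\bS QQ_n\bS^{-1},\quad
b_{n+1}=1+L^{-2}\bS Qb_nQ^*\bS^{-1}.
\end{equation}
So $b_n=\sum_{j<n}L^{-2j}Q_jQ_j^*$ is the operator $\mathfrak Q_n^{-1}$ of \cite{PAR1}.
\end{enumerate}
\end{definition}

\begin{definition}[Background field]
Let $\mu$ be a number and let
\[
\cV(\phi)=\tfrac12\int_{\cX_n^4}V(u_1,\dots,u_4)\,
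\phi_*(u_1)\phi(u_2)\phi_*(u_3)\phi(u_4),\qquad
\cP(\phi)=\cV(\phi)-\mu\ip{\phi_*}\phi ,
\]
with $V$ symmetric in $u_1,u_3$ and in $u_2,u_4$. For $n\ge1$, $\psi$ on $\La_n$
and $\phi$ on $\cX_n$, set
\[
A_n(\psi,\phi)=\ip{\psi_*-Q_n\phi_*}{b_n^{-1}(\psi-Q_n\phi)}
+\ip{\phi_*}{D_n\phi}+\cP(\phi).
\]
The background field $\phi_n(\psi)=\phi_n(\psi;\mu,\cV)$ is the critical point of
$A_n(\psi,\cdot)$ that is analytic in $\psi$ and vanishes at $\psi=0$. The
dominant part of the action is $G_n(\psi;\mu,\cV)=A_n(\psi,\phi_n(\psi))$. For
$n=0$, set $\phi_0(\psi)=\psi$ and $G_0=\ip{\psi_*}{D_0\psi}+\cP(\psi)$.
\end{definition}

\subsection{The stationary phase approximation}

Set
\[
\Delta_n=(b_n+Q_nD_n^{-1}Q_n^*)^{-1},\qquad C_n=(L^{-2}Q^*Q+\Delta_n)^{-1},
\]
where $\Delta_n$ is extended by continuity to zero momentum. Let $C_n^{1/2}$ be
the principal square root. We show in \S\ref{sec:ops} that these operators exist.

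\begin{definition}[Approximate block spin transformation]
For $\theta$ on $\La_{n+1}$, set
$\cG(\theta,\psi)=L^{-2}\ip{\bS^{-1}\theta_*-Q\psi_*}{\bS^{-1}\theta-Q\psi}$.
The critical field $\Psi(\theta)$ is the critical point of
$\cG(\theta,\cdot)+G_n(\,\cdot\,;\mu,\cV)$ that is analytic in $\theta$ and
vanishes at $\theta=0$. Up to a constant factor, the approximate block spin
transformation followed by scaling is
\[
(\bS\bT_n^{(SF)}F)(\theta)=\int_{|\zeta(x)|\le r_n}
e^{-\cG(\theta,\psi)}F(\psi)\prod_{x\in\La_n}d^2\zeta(x),
\]
where $\psi_*=\Psi_*(\theta)+(C_n^{1/2})^*\bar\zeta$ and
$\psi=\Psi(\theta)+C_n^{1/2}\zeta$. The radius $r_n$ is given in \eqref{eq:par}.
\end{definition}

\subsection{The perturbative corrections and their norms}

For a kernel $f$ on a lattice and a mass $\fm\ge0$, set
\[
\|f\|_\fm=\max_i\max_{u_i}\int|f(u_1,\dots,u_d)|\,e^{\fm\tau(u_1,\dots,u_d)}
\prod_{j\ne i}du_j ,
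\]
where $\tau$ is the length of a shortest tree in the lattice through the given
points. Operators are measured by this norm of their kernel, and polynomials by
the sum of the norms of their kernels. For a power series $\cE$ on $\La_n$ with
homogeneous parts $\cE^{(d)}$, set
$\|\cE\|^{(n)}=\sum_d\ka_n^d\|\cE^{(d)}\|_m$, with $m$ and $\ka_n$ as in
\S\ref{sec:start}.

We also use polynomials $\tilde\cR$ in $\phi$ and in four further fields
$\phi_{,\nu}$ that stand for derivatives. Then $\cR(\phi)$ denotes the result of
substituting $\phi_{,\nu}=\partial_\nu\phi$, and $\bS\tilde\cR$ is defined by
scaling $\phi_{,\nu}$ like $\partial_\nu\phi$. A monomial has type
$\vec p=(p_u,p_0,p_{\rm sp})$ if it has $p_u$ undifferentiated factors, $p_0$ time
derivatives and $p_{\rm sp}$ space derivatives. Set
\[
\mathfrak D=\{(1,1,0),\ (0,1,1),\ (0,0,2),\ (6,0,0)\}.
\]
A change of variables, which shortens trees by at least a factor $L$, gives for
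$\cM$ of type $\vec p$
\begin{equation}\label{eq:scale}
\|\bS\cM\|_{2m}\le L^{5-\frac32p_u-\frac72p_0-\frac52p_{\rm sp}}\|\cM\|_m .
\end{equation}

Let $\rho_\nu$ be the reflection of the coordinate $u_\nu$. The group $\fS$ is
generated by the translations by $\La_n$, by $\rho_1,\rho_2,\rho_3$, and by the
time reflection that sends $F(\phi_*,\phi)$ to
$\overline{F(\rho_0\bar\phi,\rho_0\bar\phi_*)}$. It acts on $\phi_{,\nu}$ as it
does on $\partial_\nu\phi$. So $\rho_\nu$ also changes the sign of $\phi_{,\nu}$
and moves its argument by one lattice spacing. We call a function
\emph{invariant} if it is $\fS$ invariant and preserves particle number, that is,
if in addition each monomial has equally many starred and unstarred factors.

\subsection{The starting point}\label{sec:start}

The data are a mass $m>0$, a number $\eps>0$ and the following objects; see
\cite[\S1.1 and \S1.5]{PAR1}.
\begin{itemize}
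\item $h_0$ is the periodization of $\mathbf h_0=\nabla^*\mathbf H\nabla$ on $\Z^3$.
Here $\mathbf H$ is a real, strictly positive, translation and reflection
invariant operator on bonds, with exponentially decaying kernel.
\item $\cV_0$ is an invariant quartic. Its kernel is the periodization of a
translation invariant kernel $\mathbf V_0$ on
$\cY=(\Z/L_{\rm tp}\Z)\times\Z^3$. We write $v=2\|\mathbf V_0\|_{2m}$ and
$\cV_n^{(u)}=\bS^n\cV_0$.
\item $\mu_0$ obeys $\mu_*+v^{4/3-16\eps}\le\mu_0\le v^{8/9+\eps}$. Here, with
$\mathbf D_0$ the operator $D_0$ on $\cY$,
\[
\mu_*=2\sum_{x_1,x_2,x_3\in\cY}\mathbf V_0(0,x_1,x_2,x_3)\,\mathbf D_0^{-1}(x_3,0).
\]
\item $\tilde\cR_0=\sum_{\vec p\in\mathfrak D}\tilde\cR_0^{(\vec p)}$ is invariant.
The norm $\|\tilde\cR_0^{(\vec p)}\|_m$ is at most $v^{2-\eps}$ for
$\vec p=(6,0,0)$ and at most $v^{1-4\eps}$ for the other types.
\item $\cE_0$ is invariant, has degree at least eight, and obeys
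$\|\cE_0\|^{(0)}\le v^\eps$.
\end{itemize}
The initial action is $\cA_0=-G_0(\,\cdot\,;\mu_0,\cV_0)+\cR_0+\cE_0$. With
$\hat\mu=\mu_0-\mu_*$ and $t=\log v/\log\hat\mu$, set
\begin{equation}\label{eq:par}
\eta=\tfrac12+\tfrac t3,\qquad \ka_n=L^{\eta n}v^{-1/3+\eps},\qquad
r_n=\tfrac14(L^{n+1}/v)^{\eps/2},\qquad e_n=(vL^{2tn})^{1/3-2\eps}.
\end{equation}
Let $n_{\rm p}$ be the largest integer $n$ with $L^{2n}\hat\mu\le(v/L^n)^{5\eps}$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
There is an $m_0>0$, depending only on $\mathbf h_0$ and $\fq$, for which the
following holds. Let $m\le m_0$. Take $\eps$ small enough, then $L$ large enough,
and then $v$ small enough. For every $1\le n\le n_{\rm p}$ there are a real number
$\mu_n$, an invariant quartic $\cV_n$ and an invariant polynomial
$\tilde\cR_n=\sum_{\vec p\in\mathfrak D}\tilde\cR_n^{(\vec p)}$ on $\cX_n$, with
\begin{equation}\label{eq:bounds}
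\begin{gathered}
|\mu_n-L^{2n}\hat\mu|\le v^{1-\eps}+L^{2n}v^{4/3-15\eps},\qquad
\|\cV_n-\cV_n^{(u)}\|_{2m}\le L^{-n}v^{5/3-7\eps},\\
\|\tilde\cR_n^{(\vec p)}\|_m\le
\begin{cases}v^{2-6\eps}L^{-4n}&\text{if }\vec p=(6,0,0),\\
v^{1-6\eps}&\text{otherwise,}\end{cases}
\end{gathered}
\end{equation}
an invariant power series $\cE_n$ on $\La_n$ of degree at least eight with
$\|\cE_n\|^{(n)}\le v^\eps$, and a constant $\cZ_n$, such that
\begin{gather*}
(\bS\bT^{(SF)}_{n-1})\circ\dots\circ(\bS\bT^{(SF)}_0)\,e^{\cA_0}=\cZ_n^{-1}e^{\cA_n},\\
\cA_n(\psi)=-G_n(\psi;\mu_n,\cV_n)+\cR_n\big(\phi_n(\psi;\mu_n,\cV_n)\big)+\cE_n(\psi)
\end{gather*}
on the polydisc $|\psi_*(x)|,|\psi(x)|\le\ka_n$. The transformation
$\bT_j^{(SF)}$ is formed with $\mu_j$ and $\cV_j$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.17]{PAR1}. There, $\cE_n$ may also
depend on the derivatives of $\psi$, which carry a second weight, and it must avoid
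a list of ``scaling/weight relevant'' monomials. All of those have degree at most
six, so our $\cE_n$ qualifies. The restriction on $m$ enters \cite{PAR1} through
its Theorem 1.13. No symmetry of $\cV_n$ is asserted in \cite[Theorem 1.17]{PAR1}.
Ours is invariant under $\fS$, whose translations are those of the unit lattice.
\end{remark}

\subsection{Outline}

The overall scheme is that of \cite{PAR1,PAR2}, which builds on Balaban's method
(see \cite{Dim}). From there and from the companion papers we take the parameters
\eqref{eq:par}, the use of power series norms and Bloch decompositions, the
composition law for background fields, the idea of writing low degree terms as
functions of the background field, and the identification of $\mu_*$ with a one
loop integral. Decompositions of the Green's function over block spin scales go
back to \cite{GK}. The simplifications are the following.
\begin{itemize}
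\item In \S\ref{sec:ops}, one coercivity lemma, applied twice, controls all of the
linear operators. It takes over the role of \cite{POA}.
\item In \S\ref{sec:bg}--\S\ref{sec:fl}, we estimate only the background field
itself. The effects of varying $\psi$, $\mu$ and $\cV$, which are studied one by one
in \cite{BGE}, follow from analyticity. The step $n=0$ needs no separate treatment.
\item In \cite{PAR2}, $\cE_n$ contains terms of degree two, four and six that
contract only because they carry derivatives. Those derivatives must then be
followed through every substitution. In \S\ref{sec:ren} we instead move \emph{all}
terms of degree at most six into $(\mu,\cV,\cR)$ at once. After that we need only the
crude bound $\partial_\nu\phi_n=O(\ka_n)$.
\item There are at most $|\log v|$ steps and \eqref{eq:bounds} leaves a power of $v$
to spare. So we can ignore logarithms, and the theorem serves as its own induction
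hypothesis.
\end{itemize}
Appendix \ref{app:par} collects the inequalities between parameters and Appendix
\ref{app:mu} treats $\mu_*$. Apart from textbook facts, the only result that we quote
is a general bound on cumulants, Theorem \ref{thm:FMN}.

The positive constants $c$ and $\Gamma$ depend only on $\mathbf h_0$ and $\fq$. The
constant $K$ may also depend on $m$, $\eps$ and $L$. All three can change from line
to line. We write $a\lesssim b$ for $a\le K|\log v|^Kb$. Any positive power of $v$
absorbs the implied factor.

\section{The Linear Operators}\label{sec:ops}

Let $N$ be odd, $N_0=N^2$ and $N_1=N_2=N_3=N$. We write the momenta of the lattice
$N^{-2}\Z\times N^{-1}\Z^3$ as $k+\ell$, with $k\in[-\pi,\pi]^4$, $\ell\in2\pi\Z^4$ and
$|\ell_\nu|<\pi N_\nu$. An operator that commutes with the translations by $\Z^4$ is
described by matrices $A_k$, its fibres, through
\begin{equation}\label{eq:bloch}
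A(u,u')=\int\frac{dk}{(2\pi)^4}\sum_{\ell,\ell'}
e^{i(k+\ell)\cdot u}A_k(\ell,\ell')e^{-i(k+\ell')\cdot u'} .
\end{equation}
The index $\ell$ or $\ell'$ is absent if $u$ or $u'$ ranges over $\Z^4$. The integrand
is periodic in $k$. Suppose that $A_k$ is analytic with
$\sum|A_k(\ell,\ell')|\le\Gamma$ for $|\mathrm{Im}\,k|\le c$. Then shifting the contour
gives $|A(u,u')|\le\Gamma e^{-c|u-u'|}$. The corresponding operator on a torus is the
periodization, and periodizing does not increase $\|\cdot\|_\fm$.

Let $\sQ$ be the operator from the fine lattice to $\Z^4$ whose fibre is the row
vector $\hat q(k+\ell)$, where
\[
\hat q(p)=\prod_{\nu=0}^3\Big(\frac{\sin(p_\nu/2)}{N_\nu\sin(p_\nu/2N_\nu)}\Big)^{\fq}.
\]
For $N=L^n$ this is $Q_n$, because the Fourier transforms of the $n$ successive
profiles form a telescoping product. Clearly $\hat q(0)=1$, and $\hat q\ge c$ on
$[-\pi,\pi]^4$. For complex $k$ within distance one of that cube,
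\begin{equation}\label{eq:q}
|\hat q(k+\ell)|\le\Gamma\prod\nolimits_\nu(1+|\ell_\nu|)^{-\fq}.
\end{equation}

\begin{definition}[Parabolic symbol]
Write $[k]=|k_0|+|\mathbf k|^2$. A $2\pi$--periodic function $d(k)$ is
\emph{parabolic} with constant $c_0>0$ if
\begin{itemize}
\item it is analytic and bounded by $1/c_0$ for $|\mathrm{Im}\,k|\le c_0$, it is even in
each of $k_1,k_2,k_3$, and $d(0)=0$;
\item $\mathrm{Re}\,d(k)\ge0$ and $|d(k)|\ge c_0[k]$ for $k\in[-\pi,\pi]^4$.
\end{itemize}
\end{definition}

The symbol $1-e^{-\hat h+ik_0}$ of $D_0$ is parabolic. Indeed, the symbol $\hat h$ of
$\mathbf h_0$ is at least $c|\mathbf k|^2$, and
$|1-e^{-\hat h+ik_0}|^2=(1-e^{-\hat h})^2+4e^{-\hat h}\sin^2(k_0/2)$.

\begin{lemma}\label{lem:ops}
Let $d$ be parabolic with constant $c_0$, and let $\sD$ have the symbol
$d_N(p)=N^2d(p_0/N^2,\mathbf p/N)$. Let $b$ be a convolution operator on $\Z^4$ whose
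symbol is even, is even in each $k_\nu$, is real for real $k$, and is analytic with
$|b-1|\le\frac12$ for $|\mathrm{Im}\,k|\le1$. Set
\[
\sM=\sD+\sQ^*b^{-1}\sQ,\quad \sB=\sM^{-1}\sQ^*b^{-1},\quad
\sDe=b^{-1}(1-\sQ\sB),\quad \sJ=\sQ+b(\sQ\sQ^*)^{-1}\sQ\sD .
\]
The following hold with constants that depend only on $c_0$ and $\fq$.
\begin{enumerate}
\item For $s\ge0$ and $|\mathrm{Im}\,k|\le c$, the $\ell^2$ operator norm of
$(\sM_k+s)^{-1}$ is at most $\Gamma$.
\item $\sJ\sB=1$, $\sB$ fixes constant functions, and on the fibres with real $k\neq0$,
\begin{equation}\label{eq:wood}
\sDe=(b+\sQ\sD^{-1}\sQ^*)^{-1},\quad \sB=\sD^{-1}\sQ^*\sDe,\quad
\sM^{-1}=\sD^{-1}-\sD^{-1}\sQ^*\sDe\sQ\sD^{-1}.
\end{equation}
\item The kernels of $\sB$, $\partial_\nu\sB$ and $\sJ$ are bounded by
$\Gamma e^{-c|u-u'|}$.
\item The symbol of $\sDe$ is parabolic with constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
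(a) Let $w$ be the diagonal matrix with entries $w_\ell=1+[\ell]$. By Cauchy's estimate
and evenness, $|\partial d/\partial k_0|\le\Gamma$ and
$|\nabla_{\mathbf k}d|\le\Gamma|\mathbf k|$ in a strip. These bounds pass unchanged to
$d_N$. So for real $k$ and $|\xi|\le c$,
\begin{equation}\label{eq:dN}
|d_N(k+i\xi+\ell)-d_N(k+\ell)|\le\Gamma|\xi|w_\ell,\qquad
|d_N(k+i\xi+\ell)|\le\Gamma w_\ell .
\end{equation}
Also $|d_N(k+\ell)|\ge c_0[k+\ell]$, which is at least $cw_\ell$ when $\ell\ne0$.

Let $k$ be real and $g=(\sM_k+s)f$. Since $\mathrm{Re}\,d_N\ge0$, the real part of
$\bar f\cdot g$ is at least $\frac23|\hat q\cdot f|^2$. Hence
$|\hat q\cdot f|^2\le\frac32\|f\|\|g\|$. Since $|d_N+s|\ge|d_N|$, we have
$\|d_Nf\|\le\|g\|+\Gamma|\hat q\cdot f|$. This controls the components $w_\ell f_\ell$
with $\ell\ne0$. As $\hat q(k)\ge c$, those components and $\hat q\cdot f$ control $f_0$.
Altogether
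\[
\|wf\|\le\Gamma\big(\|g\|+\|f\|^{1/2}\|g\|^{1/2}\big),\qquad\text{and so}\qquad
\|wf\|\le\Gamma\|g\| .
\]
By \eqref{eq:q} and \eqref{eq:dN}, $\|(\sM_{k+i\xi}-\sM_k)w^{-1}\|\le\Gamma|\xi|$. A Neumann
series extends the bound to $|\xi|\le c$, as in the argument of Combes and Thomas
\cite{CT}.

(b) The definitions give $\sD\sB=\sQ^*\sDe$ and $\sM^{-1}\sD=1-\sB\sQ$. These imply
\eqref{eq:wood}, and also $\sJ\sB=\sQ\sB+b\sDe=1$. On a constant function, $\sD$ vanishes
and $\sQ$ acts as the identity. So $\sM$ and $\sQ^*b^{-1}$ agree on constants, and $\sB$
fixes them.

(c) By (a), $\sB_k$ and $\sDe_k$ are analytic and bounded in a strip. For $\ell\ne0$ the
identity $d_N(k+\ell)\sB_k(\ell)=\hat q(k+\ell)\sDe_k$ and \eqref{eq:dN} give
$|\sB_k(\ell)|\le\Gamma|\hat q(k+\ell)|/w_\ell$. Therefore
$\sum_\ell w_\ell|\sB_k(\ell)|\le\Gamma$. The symbol of $\partial_\nu$ is at most
$\Gamma w_\ell$, so this bounds $\sB$ and $\partial_\nu\sB$. The symbol
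$\sum_\ell\hat q(k+\ell)^2$ of $\sQ\sQ^*$ is at least $c$ for real $k$, and so it stays
away from zero in a strip. Hence
$\sum_\ell|\sJ_k(\ell)|\le\Gamma\sum_\ell w_\ell|\hat q(k+\ell)|$, which is bounded because
$\fq\ge4$.

(d) Evenness is inherited from $d$, $b$ and $\hat q$. Since $\sB$ fixes constants,
$\sDe_0=0$. For real $k\ne0$, the number
$\sDe_k^{-1}=b(k)+\sum_\ell\hat q(k+\ell)^2/d_N(k+\ell)$ has positive real part and modulus
at most $\Gamma/[k]$.
\end{proof}

We apply the lemma twice. First take $N=L^n$ with $n\ge1$, $\sD=D_n$ and $b=b_n$. By
\eqref{eq:q}, $|b_n-1|\le\Gamma L^{-2}\le\frac12$. Then $\sDe=\Delta_n$, and we write
$S_n=\sM^{-1}$, $B_n=\sB$ and $J_n=\sJ$. For $n=0$ we set $S_0=0$ and $B_0=1$, which
agrees with \eqref{eq:wood}. Every $\Delta_n$, $n\ge0$, is now parabolic with one and
the same constant. Second, take $N=L$, $b=1$ and $\sD=L^2\bS\Delta_n\bS^{-1}$. Then
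\begin{equation}\label{eq:second}
\sM^{-1}=L^{-2}\bS C_n\bS^{-1},\qquad \sB=\bS H_n\quad\text{with}\quad
H_n=L^{-2}C_nQ^*\bS^{-1},\qquad \sDe=\Delta_{n+1}.
\end{equation}
The last identity follows from \eqref{eq:wood} and \eqref{eq:rec}.

All of these operators are real and commute with spatial reflections. From now on an
operator $A$ acts on the starred component of a field through $A_*=\rho_0A\rho_0$, and we
display only the unstarred equations. Since $D_{n*}=D_n^*$, we have $A_*=A^*$ for
$A=S_n,\Delta_n,C_n,C_n^{1/2}$. Set
\[
B_n^\dagger=(B_{n*})^*,\qquad \Sigma_n=B_nC_nB_n^\dagger .
\]
Completing the square in the two applications of the lemma gives
\begin{align}
A_n(\psi,\phi)&=\ip{\psi_*}{\Delta_n\psi}
+\ip{\phi_*-B_{n*}\psi_*}{S_n^{-1}(\phi-B_n\psi)}+\cP(\phi)\quad(n\ge1),\label{eq:sq1}\\
\cG(\theta,\psi)+\ip{\psi_*}{\Delta_n\psi}&=\ip{\theta_*}{\Delta_{n+1}\theta}
+\ip{\psi_*-H_{n*}\theta_*}{C_n^{-1}(\psi-H_n\theta)}.\label{eq:sq2}
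\end{align}

\begin{proposition}\label{prop:ops}
There is an $m_0>0$, depending only on $\mathbf h_0$ and $\fq$, such that the following
hold for $m\le m_0$. The bounds also hold for the starred operators.
\begin{enumerate}
\item $B_{n+1}=\bS B_nH_n$ and $S_{n+1}=L^{-2}\bS(S_n+\Sigma_n)\bS^{-1}$.
\item The norms $\|\cdot\|_{2m}$ of $B_n$, $\partial_\nu B_n$, $\bS H_n$ and, for $n\ge1$,
$J_n$ are at most $\Gamma$.
\item Before periodization, the kernels of $\bS A\bS^{-1}$, for
$A=C_n,\,C_n^{1/2},\,\Sigma_n,\,\partial_\nu\Sigma_n$, are bounded by $Ke^{-4m_0|u-u'|}$.
\item $\|S_n\|_{2m}$ and $\|\partial_\nu S_n\|_{2m}$ are at most $Kn$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On the fibres with $k\ne0$, \eqref{eq:wood} gives $B_n=D_n^{-1}Q_n^*\Delta_n$,
$B_n^\dagger=\Delta_nQ_nD_n^{-1}$ and
\[
H_n=L^{-2}\Delta_n^{-1}Q^*\bS^{-1}\Delta_{n+1},\qquad
C_n=\Delta_n^{-1}-L^{-2}\Delta_n^{-1}Q^*\bS^{-1}\Delta_{n+1}\bS Q\Delta_n^{-1}.
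\]
Multiplying out and using \eqref{eq:rec} yields the formulae \eqref{eq:wood} for $B_{n+1}$
and $S_{n+1}$. The fibre $k=0$ follows by continuity.

(b) Apply Lemma \ref{lem:ops}.c and take $m_0=c/4$.

(c) In \eqref{eq:second} the fibres have size $L^5$ and $\|\sM_k\|\le K$. So Lemma
\ref{lem:ops}.a gives $\|(\sM_k+s)^{-1}\|\le K/(1+s)$ in the strip. This bounds the fibres
of $\sM^{-1}$ and of $\sM^{-1/2}=\frac1\pi\int_0^\infty s^{-1/2}(\sM+s)^{-1}ds$. Shift the
contour in \eqref{eq:bloch}. The bounds for $\Sigma_n$ and $\partial_\nu\Sigma_n$ follow,
because after scaling $B_n$ and $\partial_\nu B_n$ decay at least $L$ times faster than
required.

(d) Conjugation by $\bS$ does not increase $\|\cdot\|_{2m}$, and $\partial_\nu\bS$ is
$\bS\partial_\nu$ times $L$ or $L^2$. So by (a) and (c) each of the two norms grows by at
most $K$ per step.
\end{proof}

\section{The Background Field and its Variations}\label{sec:bg}

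We first introduce norms under which substitution is easy to control.

\begin{definition}[Working norms]
Fix a scale $n$ and a mass $\fm\le2m$. Let $f=\sum_\alpha f_\alpha\xi^\alpha$ be a power
series in variables that each have a weight and a position in $\cX_n$. The variables
$\psi_*(x),\psi(x)$ have weight $\ka_n$ and position $x$. Let $\omega^\alpha$ be the product
of the weights in the monomial $\xi^\alpha$, and $X_\alpha$ the set of its positions. With
$\tau$ the tree length in $\cX_n$ and $Y\subset\cX_n$, set
\[
|f|_Y=\sum_\alpha|f_\alpha|\,\omega^\alpha e^{\fm\tau(Y\cup X_\alpha)},\qquad
\|f\|=\frac{|f|_\emptyset}{|\La_n|},\qquad \tn\Phi=\max_u|\Phi(u)|_{\{u\}} .
\]
Here $\Phi$ is a \emph{field map}, that is, a field whose values are power series. The
maximum includes both of its components.
\end{definition}

Joining trees gives
$\tau(Y\cup Y_1\cup\dots\cup Y_d)\le\tau(Y\cup\{u_1,\dots,u_d\})+\sum_i\tau(\{u_i\}\cup Y_i)$.
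Consequently, for any kernel $M$,
\begin{equation}\label{eq:subst}
\Big\|\int M\prod_{i=1}^d\Phi_i(u_i)\Big\|\le\|M\|_\fm\prod_{i=1}^d\tn{\Phi_i},\qquad
\tn{\int M(\,\cdot\,,u_1,\dots,u_d)\prod_{i=1}^d\Phi_i(u_i)}\le\|M\|_\fm\prod_{i=1}^d\tn{\Phi_i}.
\end{equation}
For a translation invariant kernel on $\La_n$, summing over all arguments and dividing by
$|\La_n|$ is the same as fixing one argument. Moreover the tree length in $\La_n$ lies
between $\tau$ and $2\tau$, as one sees by walking around a tree in $\cX_n$. So for
invariant $\cE$,
\begin{equation}\label{eq:compare}
\|\cE\|\ \text{(with mass $m$)}\ \le\ \|\cE\|^{(n)}\ \le\ \|\cE\|\ \text{(with mass $2m$)} .
\end{equation}

A \emph{coupling} is a triple $g=(\mu,\cV,\tilde\cR)$, where
$\tilde\cR=\tilde\cR^{(2)}+\tilde\cR^{(6)}$ is any polynomial with parts of degree two and
six. With $\ka=\ka_n$, its size is $|g|=\lambda+\lambda'$, where
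\[
\lambda=|\mu|+\ka^2\|\cV\|_\fm,\qquad
\lambda'=\|\tilde\cR^{(2)}\|_\fm+\ka^4\|\tilde\cR^{(6)}\|_\fm .
\]
The gradient of a function $\cP$ is the field
$(\cP'_*,\cP')=(\nabla_\phi\cP,\nabla_{\phi_*}\cP)$.

\begin{proposition}\label{prop:bg}
Let $0\le n\le n_{\rm p}$ and $|g|\le v^\eps$. We omit the subscript $n$.
\begin{enumerate}
\item The background field $\phi=\phi(\psi)$ exists and is the unique power series without
constant term that solves
\begin{equation}\label{eq:bg}
\phi=B\psi-S\cP'(\phi).
\end{equation}
The norms $\tn{\cP'(\phi)}$, $\tn{\phi-B\psi}$ and $\tn{\partial_\nu(\phi-B\psi)}$ are
$\lesssim\lambda\ka$.
\item $G=\ip{\psi_*}{\Delta\psi}+U$, where
\begin{equation}\label{eq:U}
U=\cP(\phi)+\ip{\cP'_*(\phi)}{S\cP'(\phi)},\qquad U'=B^\dagger\cP'(\phi).
\end{equation}
Furthermore $\|U\|\lesssim\lambda\ka^2$, $\|U-\cP(B\psi)\|\lesssim\lambda^2\ka^2$ and
$\|\cR(\phi)\|\lesssim\lambda'\ka^2$.
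\item Set $\Omega(g)=-U+\cR(\phi)$ and $\Omega_1(g)=(\cR-\cP)(B\psi)$. If
$|g|+|\gamma|\le\frac12v^\eps$, then
\[
\|\Omega(g+\gamma)-\Omega(g)-\Omega_1(\gamma)\|\lesssim(|g|+|\gamma|)\,|\gamma|\,\ka^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:sq1}, the critical point equation is \eqref{eq:bg}. For $n=0$,
\eqref{eq:bg} holds by definition. On the ball $\tn\phi\le2\Gamma\ka$, \eqref{eq:subst} shows
that $\cP'$ is bounded by $K\lambda\ka$ and has Lipschitz constant $K\lambda$. As
$n\le|\log v|$, Proposition \ref{prop:ops}.d gives
$\|S\|_\fm,\|\partial_\nu S\|_\fm\lesssim1$. So the right hand side of \eqref{eq:bg} is a
contraction of this ball, and the bounds follow. The solution is analytic in $g$, being a
uniform limit of polynomials. Since $1-\mu S$ is invertible, \eqref{eq:bg} determines a
power series solution degree by degree.

(b) Insert \eqref{eq:bg} in \eqref{eq:sq1}. By criticality, only the explicit dependence on
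$\psi$ contributes to $U'$. For $n=0$, \eqref{eq:U} is trivial. The bounds follow from (a)
and \eqref{eq:subst}.

(c) In the same way $\|\cR(\phi)-\cR(B\psi)\|\lesssim\lambda\lambda'\ka^2$. So
$\|(\Omega-\Omega_1)(g)\|\lesssim|g|^2\ka^2$. The function
$s\mapsto(\Omega-\Omega_1)(g+s\gamma)$ is therefore analytic, with norm
$\lesssim(|g|+|\gamma|)^2\ka^2$, on the disc $|s|\le(|g|+|\gamma|)/|\gamma|$. Compare its
values at $s=0$ and $s=1$ by the Schwarz lemma, and use that $\Omega_1$ is linear.
\end{proof}

By uniqueness, $\phi$ commutes with the symmetries of $g$. In particular, $\Omega(g)$ is
invariant when $\mu$ is real and $\cV$ and $\cR$ are invariant.

\section{One Block Spin Transformation --- The Algebra}\label{sec:alg}

From here through Proposition \ref{prop:ren}, we fix $0\le n<n_{\rm p}$ and assume the
conclusions of Theorem \ref{thm:main} at scale $n$. For $n=0$ they follow from
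\S\ref{sec:start} and Lemma \ref{lem:mu}. We omit the subscript $n$ from
$B,S,C,H,\Sigma,\ka,r,e$. The symbols $\cP,U,\lambda,\lambda'$ refer to
$g_n=(\mu_n,\cV_n,\tilde\cR_n)$ with mass $m$. By Lemma \ref{lem:par},
\begin{equation}\label{eq:small}
\lambda r^2\lesssim e,\qquad \lambda'\ka r\lesssim e,\qquad r\lesssim e\ka,\qquad
e\le v^{6\eps/5},\qquad r\ge1 .
\end{equation}
Series in $\psi$ are measured at scale $n$ with mass $m$, and we write $\|\cdot\|_\old$ for
that norm. Series in $\theta$ are measured at scale $n+1$ with mass $2m$. A point $u$ of
$\cX_n$ then has the position $\bL^{-1}u$. Trees shrink by at least a factor $L$, and
$|\La_n|=L^5|\La_{n+1}|$. So if $f(\psi)$ has degree at least $d$, then as in
\eqref{eq:subst},
\begin{equation}\label{eq:newold}
\tn\Phi\le\sigma\ka,\quad\sigma\le1\qquad\Longrightarrow\qquad
\|f\circ\Phi\|\le L^5\sigma^d\|f\|_\old .
\end{equation}
The scaled coupling $\bar g=(L^2\mu_n,\bS\cV_n,\bS\tilde\cR_n)$ obeys
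$|\bar g|\lesssim|g_n|\lesssim e$, by \eqref{eq:scale} and \eqref{eq:small}. So Proposition
\ref{prop:bg} applies to $g_n$ at scale $n$ and to $\bar g$ at scale $n+1$.

\begin{proposition}\label{prop:crit}
Set $\check\phi=\bS^{-1}\phi_{n+1}(\theta;L^2\mu_n,\bS\cV_n)$ and
$\Psi=H\theta-CB^\dagger\cP'(\check\phi)$.
\begin{enumerate}
\item $\tn{\Psi-H\theta}\lesssim\lambda\ka$. Also $\tn\Psi\le\sigma\ka$, with
$\sigma\le\frac12$ and $L^5\sigma^8\le\frac12$.
\item $\Psi$ is the critical field, $\phi_n(\Psi)=\check\phi$, and
$\cG(\theta,\Psi)+G_n(\Psi)=G_{n+1}(\theta;L^2\mu_n,\bS\cV_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $(\bS\cP)'(\bS\phi)=L^2\bS\cP'(\phi)$. So the first bound follows from
Propositions \ref{prop:bg}.a and \ref{prop:ops}. By Proposition \ref{prop:ops}.b,
$\tn{H\theta}\le\Gamma L^{-3/2}\ka_{n+1}$. Thus we can take $\sigma=2\Gamma L^{\eta-3/2}$. By
Lemma \ref{lem:par}.a, $L^5\sigma^8=(2\Gamma)^8L^{8\eta-7}\le(2\Gamma)^8L^{-\eps}$, and this is
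at most $\frac12$ for large $L$.

(b) By Proposition \ref{prop:ops}.a, equation \eqref{eq:bg} at scale $n+1$ reads
\[
\check\phi=BH\theta-(S+BCB^\dagger)\cP'(\check\phi)=B\Psi-S\cP'(\check\phi).
\]
So $\check\phi=\phi_n(\Psi)$, by the uniqueness of power series solutions. Now \eqref{eq:U}
gives $\Psi=H\theta-CU'(\Psi)$. By \eqref{eq:sq2} this is the critical field equation. Its
power series solution is unique, because the linear part of $CU'$ has norm
$\lesssim\lambda$. By \eqref{eq:sq2} and \eqref{eq:U}, the critical value is
\[
\ip{\theta_*}{\Delta_{n+1}\theta}+\cP(\check\phi)
+\ip{\cP'_*(\check\phi)}{(\Sigma+S)\cP'(\check\phi)} .
\]
By Proposition \ref{prop:ops}.a and \eqref{eq:U} at scale $n+1$, this is
$G_{n+1}(\theta;L^2\mu_n,\bS\cV_n)$.
\end{proof}

Let $\E$ denote the expectation for independent variables $\zeta(x)$, $x\in\La_n$, each
with density proportional to $e^{-|\zeta|^2}$ on the disc $|\zeta|\le r$, and with
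$\zeta_*=\bar\zeta$. For a series $f(\psi)$, let $[f]_j$ be the part of
$f(\Psi+C^{1/2}\zeta)$ that has degree at least $j$ in $\zeta_*,\zeta$. Set
\[
\cN=\cR_n\circ\phi_n+\cE_n,\qquad W=-[U]_2+[\cN]_1 .
\]
Expand the exponent of the block spin integral around $\Psi$. The part of $\cG+G_n$ that is
linear in $\zeta$ vanishes by criticality. By \eqref{eq:sq2}, its part of higher degree is
$\ip{\zeta_*}\zeta+[U]_2$. So Proposition \ref{prop:crit}.b gives
\begin{equation}\label{eq:step}
\bS\bT_n^{(SF)}e^{\cA_n}=\mathrm{const}\cdot
\exp\big\{-\ip{\theta_*}{\Delta_{n+1}\theta}+\Omega(\bar g)+\cE_n(\Psi)\big\}\ \E e^W .
\end{equation}
This holds for $|\theta_*|,|\theta|\le\ka_{n+1}$, since then
$|\Psi+C^{1/2}\zeta|\le\frac12\ka+Kr\le\ka$.

\section{One Block Spin Transformation --- The Fluctuation Integral}\label{sec:fl}

We give $\zeta_*(x)$ and $\zeta(x)$ the position $\bL^{-1}x$ and the weight $4r$. The next
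lemma is a variant of \cite[Theorem 3.4]{CPC}. We derive it from the following bound of
F\'eray, M\'eliot and Nikeghbali.

\begin{theorem}[{\cite[\S9]{FMN}}]\label{thm:FMN}
Let $Y_1,\dots,Y_k$ be real random variables with $|Y_i|\le1$. Suppose that a graph on
$\{1,\dots,k\}$ is given, and that any two disjoint subfamilies that are not joined by an
edge are independent. Then the modulus of the joint cumulant of $Y_1,\dots,Y_k$ is at most
$2^{k-1}$ times the number of spanning trees of the graph.
\end{theorem}

\begin{lemma}\label{lem:log}
Let $W(\theta,\zeta)$ be invariant under the translations by $\La_{n+1}$, with
$W(\theta,0)=0$ and $\|W\|\le\frac14$. Then $\E e^W$ has a logarithm that is a power series
in $\theta$, and $\|\log\E e^W-\E W\|\le16\|W\|^2$.
\end{lemma}

\begin{proof}
For a monomial $\alpha$ of $W$ with degree $d_\alpha$ in $\zeta$, let $a_\alpha$ be its
contribution to $|W|_\emptyset$ when $\zeta$ is given the weight $r$. Set
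$a(d)=|\La_{n+1}|^{-1}\sum_{d_\alpha=d}a_\alpha$, so that $\|W\|=\sum_d4^da(d)$. The translates
of a site $x$ are $|\La_{n+1}|$ distinct sites. Hence the sum of $a_\alpha$ over the monomials
with $d_\alpha=d$ that contain $\zeta(x)$ or $\zeta_*(x)$ is at most $d\,a(d)$.

Expand the $k$th cumulant of $W$, for $k\ge2$, into joint cumulants of monomials
$\alpha_1,\dots,\alpha_k$. Join $i$ and $j$ when $\alpha_i$ and $\alpha_j$ share a $\zeta$--site.
Apply Theorem \ref{thm:FMN} to real and imaginary parts, which turns $2^{k-1}$ into at most
$4^k$. When the graph is connected, $\tau(\bigcup_iX_{\alpha_i})\le\sum_i\tau(X_{\alpha_i})$. Fix
a spanning tree $T$ and the degrees $d_i$, and sum over the monomials starting from the
leaves. Each edge $ij$ costs a factor $d_id_j$. So the norm of the $k$th cumulant is at most
\[
4^k\sum_{d_1,\dots,d_k}\ \sum_T\ \prod_ia(d_i)\,d_i^{\deg_T(i)} .
\]
By Cayley's formula,
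\[
\sum_T\prod_id_i^{\deg_T(i)}=\Big(\prod_id_i\Big)\Big(\sum_id_i\Big)^{k-2}
\le(k-2)!\prod_id_i\exp(d_i)\le(k-2)!\prod_i4^{d_i}.
\]
So the $k$th term of the cumulant series has norm at most $(4\|W\|)^k/k(k-1)$. The series for
$\log\E e^{sW}$ therefore converges for $|s|\le1$. Its exponential equals $\E e^{sW}$ for
small $s$, and so also for $s=1$.
\end{proof}

For an invariant series $f(\theta)$, define $z(f)$ by requiring that
$f^{(2)}=z(f)\ip{\theta_*}\theta$ on constant fields. Then $|z(f)|\le\|f\|/\ka^2$, and $z(f)$
is real by time reflection invariance. For an operator $A$ on $\cX_n$, set
\begin{equation}\label{eq:tad}
\cT_n(A)=\frac2{|\La_n|}\int_{\cX_n^4}V_n^{(u)}(u_1,\dots,u_4)\,A(u_4,u_1).
\qquad\text{Then}\quad\cT_{n+1}(L^{-2}\bS A\bS^{-1})=L^2\cT_n(A).
\end{equation}

\begin{proposition}\label{prop:fl}
$\E e^W=\mathrm{const}\cdot e^F$, where $F(\theta)$ is invariant, $F(0)=0$ and
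\[
\|F\|\lesssim e,\qquad |z(F)+L^2\cT_n(\Sigma)|\lesssim v^{4/3-6\eps}.
\]
\end{proposition}

\begin{proof}
Suppose for a moment that $\zeta$ has the weight $\ka/K$, with $K$ so large that
$\tn{C^{1/2}\zeta}\le\frac12\ka$. Then \eqref{eq:newold} gives
$\|f(\Psi+C^{1/2}\zeta)\|\le L^5\|f\|_\old$. Lowering the weight to $4r$, we get
\begin{equation}\label{eq:cauchy}
\|[f]_j\|\lesssim(r/\ka)^j\|f\|_\old\qquad(j=1,2).
\end{equation}
By Proposition \ref{prop:bg}.b, \eqref{eq:compare} and \eqref{eq:small},
\[
\|[U]_2\|\lesssim\lambda r^2\lesssim e,\qquad
\|[\cN]_1\|\lesssim(r/\ka)(\lambda'\ka^2+v^\eps)\lesssim e .
\]
So Lemma \ref{lem:log} applies. Let $F$ be $\log\E e^W$ minus its constant term. Then
$\|F\|\lesssim e$. The series $U$ and $\cN$ are invariant, the map
$(\theta,\zeta)\mapsto\Psi+C^{1/2}\zeta$ commutes with the symmetries, and these preserve the
law of $\zeta$. So $F$ is invariant.

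We now compute $F$ up to constants and errors of norm $\lesssim e^2$. By Lemma \ref{lem:log}
we may replace $F$ by $\E W$. Terms that are linear in $\zeta$ have mean zero, so
$\E W=-\E[U]_2+\E[\cN]_2$. By \eqref{eq:cauchy}, Proposition \ref{prop:bg}.b and
\eqref{eq:small},
\[
\|[\cN]_2\|\lesssim(r/\ka)\,e\lesssim e^2,\qquad
\|[U-\cP\circ B]_2\|\lesssim\lambda^2r^2\lesssim e^2 .
\]
What remains is $-\E[\cP\circ B]_2$. Up to a constant this equals
\[
-2\,\E|\zeta(0)|^2\int V_n(u_1,\dots,u_4)\,\Sigma(u_4,u_1)\,(B\Psi)(u_2)\,(B_*\Psi_*)(u_3).
\]
The kernel of $\Sigma$ is bounded by $K$. So, by Proposition \ref{prop:crit}.a, replacing
$\Psi$ by $H\theta$ costs $\lesssim\lambda^2\lesssim e^2$. For constant $\theta$ we have
$BH\theta=\bS^{-1}B_{n+1}\theta=L^{-3/2}\theta$, and $L^{-3}/|\La_{n+1}|=L^2/|\La_n|$. Finally
$|1-\E|\zeta(0)|^2|\le\Gamma\exp(-r^2/2)\le v$, and $\|\cV_n-\cV_n^{(u)}\|_{2m}\le v^{5/3-7\eps}$.
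Hence
\[
|z(F)+L^2\cT_n(\Sigma)|\lesssim e^2/\ka^2+v^{5/3-7\eps},
\]
and Lemma \ref{lem:par}.b completes the proof.
\end{proof}

\section{Renormalization}\label{sec:ren}

\begin{proposition}\label{prop:ren}
The conclusions of Theorem \ref{thm:main}, except possibly \eqref{eq:bounds}, hold at scale
$n+1$ with a coupling $g_{n+1}=\bar g+(\delta\mu,\delta\cV,\delta\tilde\cR)$ that obeys
\begin{align*}
|\delta\mu+L^2\cT_n(\Sigma_n)|&\lesssim v^{4/3-6\eps},&
\|\delta\cV\|_{2m}&\lesssim v^{5/3-6\eps}L^{-n},\\
\|\delta\tilde\cR^{(2)}\|_m&\lesssim v^{1-4\eps},&
\|\delta\tilde\cR^{(6)}\|_m&\lesssim v^{7/3-8\eps}L^{-4n}.
\end{align*}
\end{proposition}

\begin{proof}
In this proof $B=B_{n+1}$ and $J=J_{n+1}$.

\emph{Step 1: Lifting polynomials to couplings.} Let $\mathbb P$ be the finite dimensional real
vector space of invariant polynomials $f=f^{(2)}+f^{(4)}+f^{(6)}$ in $\theta$. For
$f\in\mathbb P$ set
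\[
f^\circ=f^{(2)}-z(f)\ip{B_*\theta_*}{B\theta},\qquad
\gamma(f)=\big(z(f),\ -f^{(4)}\circ J,\ (f^\circ+f^{(6)})\circ J\big).
\]
The coupling $\gamma(f)$ is invariant. Since $JB=1$, we have $\Omega_1(\gamma(f))=f$. Since $B$
fixes constants, $z(f^\circ)=0$. An invariant polynomial $f^{(d)}$ of degree $d$ obeys
$\|f^{(d)}\circ J\|_{2m}\le\Gamma^d\ka^{-d}\|f^{(d)}\|$, by Proposition \ref{prop:ops}.b. So
$|\gamma(f)|\lesssim\|f\|/\ka^2$.

\emph{Step 2: The fixed point.} On the ball $\|f\|\le2\|F\|$ in $\mathbb P$, set
\[
\Theta(f)=\Omega(\bar g+\gamma(f))-\Omega(\bar g)-f .
\]
This series is invariant, has no constant term, and depends continuously on $f$. By Proposition
\ref{prop:bg}.c, $\|\Theta(f)\|\lesssim e\|f\|$, and so $\|\Theta(f)\|\le\frac12\|f\|$. Hence the
map that sends $f$ to the part of $F-\Theta(f)$ of degree at most six takes the ball into
itself. By Brouwer's theorem it has a fixed point $f$. Set
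\[
g_{n+1}=\bar g+\gamma(f),\qquad \cE_{n+1}=\cE_n(\Psi)+F-f-\Theta(f).
\]
Then $\Omega(\bar g)+\cE_n(\Psi)+F=\Omega(g_{n+1})+\cE_{n+1}$. By \eqref{eq:step}, this is the
required representation at scale $n+1$. The series $\cE_{n+1}$ is invariant and has degree at
least eight. By \eqref{eq:compare}, \eqref{eq:newold} and Proposition \ref{prop:crit}.a,
\[
\|\cE_{n+1}\|^{(n+1)}\le\tfrac12v^\eps+4\|F\|\le v^\eps ,
\]
because $\|F\|\lesssim v^{6\eps/5}$. The parts of $\gamma(f)$ of degree $d=2,4,6$ have norms
$\lesssim e/\ka^d$. Also $|z(f)-z(F)|=|z(\Theta(f))|\lesssim e^2/\ka^2$. With Proposition
\ref{prop:fl} and Lemma \ref{lem:par}.b, this gives all four bounds. It remains to write
$f^\circ\circ J$ with monomials whose types are in $\mathfrak D$. Doing so does not change
$\Omega(g_{n+1})$, which depends on $\tilde\cR$ only through $\cR$.

\emph{Step 3: The quadratic term.} Let $(T^x\theta)(y)=\theta(y+x)$, and write
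$f^\circ=\sum_xk(x)\ip{\theta_*}{T^x\theta}$. Here $x=(x_0,\mathbf x)$ runs over the shortest
representatives of $\La_{n+1}$. The kernel $k$ is even in $\mathbf x$, and
$\sum_xk(x)=z(f^\circ)=0$. Therefore
\[
f^\circ=\sum_xk(x)\Big[\ip{\theta_*}{T^{\mathbf x}(T^{x_0}-1)\theta}
-\tfrac12\ip{(T^{\mathbf x}-1)\theta_*}{(T^{\mathbf x}-1)\theta}\Big].
\]
Substitute $\theta=J\phi$ and commute the translations through $J$. Write $(T^{x_0}-1)\phi$ as an
integral of translates of $\partial_0\phi$ along a segment of length $|x_0|$. Write
$(T^{\mathbf x}-1)\phi$ as an integral of translates of spatial derivatives along a monotone
lattice path from $0$ to $\mathbf x$. The result is a polynomial with the types $(1,1,0)$ and
$(0,0,2)$. In each term the two translations differ by at most $|x|$. So its norm
$\|\cdot\|_m$ is at most
\[
\Gamma\sum_x|k(x)|(1+|x|)^2e^{m|x|}\le K\sum_x|k(x)|e^{2m|x|}\lesssim e/\ka^2 .
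\]
Finally, average this polynomial over the sixteen products of reflections. This makes it
invariant. It preserves the types and the associated function of $\phi$, and it increases the
norm by a factor of at most $e^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction. Suppose that the conclusions hold at all scales below $n$. Then Proposition
\ref{prop:ren} applies to each of the first $n$ steps, and only \eqref{eq:bounds} is left to
prove. By \eqref{eq:scale}, scaling multiplies the norm of a quartic by at most $L^{-1}$, that
of a sextic by at most $L^{-4}$, and that of a quadratic whose type is in $\mathfrak D$ by at
most one. Summing the $n\le|\log v|$ increments gives
\[
\|\cV_n-\cV_n^{(u)}\|_{2m}\lesssim v^{5/3-6\eps}L^{-n},\qquad
\|\tilde\cR_n^{(2)}\|_m\lesssim v^{1-4\eps},\qquad
\|\tilde\cR_n^{(6)}\|_m\lesssim v^{2-\eps}L^{-4n}.
\]
For the chemical potential, set $x_j=\mu_j+\cT_j(S_j)$, so that $x_0=\mu_0$. By Proposition
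\ref{prop:ops}.a and \eqref{eq:tad}, $x_{j+1}-L^2x_j=\delta\mu+L^2\cT_j(\Sigma_j)$, with the
$\delta\mu$ of step $j$. Hence $|x_n-L^{2n}\mu_0|\lesssim L^{2n}v^{4/3-6\eps}$. By Lemma
\ref{lem:mu},
\[
|\mu_n-L^{2n}\hat\mu|\lesssim vL^{-n}+L^{2n}v^{4/3-6\eps}.
\]
Each of these bounds is smaller than its counterpart in \eqref{eq:bounds} by at least a factor
$v^\eps$. The implied constants do not depend on $n$, because every step used only the
conclusions of the theorem. So \eqref{eq:bounds} holds when $v$ is small enough.
\end{proof}

\appendix
\section{Inequalities for Parameters}\label{app:par}

\begin{lemma}\label{lem:par}
Let $\eps\le\frac1{150}$, let $v$ be small enough, and let $0\le n\le n_{\rm p}$. Write
$\ka,r,e$ for $\ka_n,r_n,e_n$.
\begin{enumerate}
\item $n\le|\log v|$, $8\eta-7\le-\eps$ and $v^{1/3-2\eps}\le e\le v^{6\eps/5}$.
\item $e/\ka^2\le v^{1-4\eps}L^{-n}$, $e/\ka^4\le v^{5/3-6\eps}L^{-n}$,
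$e/\ka^6\le v^{7/3-8\eps}L^{-4n}$ and $e^2/\ka^2\le v^{4/3-6\eps}$.
\item $1\le r\lesssim e\ka$. If \eqref{eq:bounds} holds, then $\lambda r^2\lesssim e$ and
$\lambda'\ka r\lesssim e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:mu}, $|\mu_*|\le Kv$. So $v^{4/3}\le\hat\mu\le v^{8/9+\eps/2}$, and
$\frac34\le t\le\frac98-\frac\eps2$. Thus $\eta\ge\frac34$ and $8\eta-7\le-\eps$. Set
\[
y=vL^{2tn}=(L^{2n}\hat\mu)^t,\qquad s=(L^n/v)^{\eps/2},
\]
so that $e=y^{1/3-2\eps}$ and $r\le Ks$. The definition of $n_{\rm p}$ says that
$L^{2n}\hat\mu\le s^{-10}$. Hence $L^n\le v^{-2/3}$, $s\le v^{-\eps}$ and $v\le y\le v^{15\eps/4}$.
The remaining claims follow.

(b) We have $\ka^2=L^ny^{1/3}v^{-1+2\eps}$, so $e/\ka^2=y^{-2\eps}v^{1-2\eps}L^{-n}$. Now use
$y\ge v$, $\ka^{-2}\le v^{2/3-2\eps}L^{-3n/2}$ and $e\le v^{1/3-2\eps}L^n$.

(c) First, $r\ge\frac14v^{-\eps/2}\ge1$ and $s/\ka\le v^{1/3-2\eps}\le e$. By \eqref{eq:bounds},
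$|\mu_n|\le2L^{2n}\hat\mu+v^{1-\eps}$ and $\|\cV_n\|_{2m}\le vL^{-n}$. Since $y^{1/3}\le e$, the
bound on $\lambda$ follows from
\[
L^{2n}\hat\mu\,s^2\le(L^{2n}\hat\mu)^{4/5}\le y^{1/3},\qquad v^{1-\eps}s^2\le y^{1/3},\qquad
vL^{-n}\ka^2s^2=y^{1/3}v^{2\eps}s^2\le y^{1/3}.
\]
For $\lambda'$ we use $\frac12-\frac t3\le\frac14$ and $5\eta-4\le\frac38\le2t(\frac13-2\eps)$,
which give
\begin{align*}
v^{1-6\eps}\ka s&\le y^{1/3}v^{1/3-6\eps}L^{(1/2-t/3)n}\le y^{1/3}v^{1/6-6\eps}\le e,\\
v^{2-6\eps}L^{-4n}\ka^5s&\le v^{1/3-2\eps}L^{(5\eta-4)n}\le e.\qedhere
\end{align*}
\end{proof}

\section{The Critical Chemical Potential}\label{app:mu}

\begin{lemma}\label{lem:mu}
For $n\ge0$, $|\cT_n(S_n)-L^{2n}\mu_*|\le KvL^{-n}$. In particular $|\mu_*|\le Kv$.
\end{lemma}

\begin{proof}
For an operator $A$ at scale $j$, let $A^\circ=L^{2j}\bS^{-j}A\bS^j$. Its kernel is
$L^{-3j}A(\bL^{-j}x,\bL^{-j}y)$. Let $s^\cX(x)$ and $s^\cY(x)$ be the means over $y$ of
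$S_n^\circ(x+y,y)$, on the torus $\cX_0$ and on the cylinder $\cY$ respectively. Set
$w(x)=2\sum_{x_1,x_2}\mathbf V_0(0,x_1,x_2,x)$. Then $\sum_x|w(x)|e^{m|x|}\le v$ and
\[
L^{-2n}\cT_n(S_n)-\mu_*=\sum_{x\in\cY}w(x)\big[s^\cX(x)-\mathbf D_0^{-1}(x,0)\big].
\]
So it suffices to bound the bracket by $KL^{-3n}e^{m|x|}$.

By Proposition \ref{prop:ops}.a,c, $S_n^\circ=\sum_{j<n}\Sigma_j^\circ$, and on $\cY$ we have
$|\Sigma_j^\circ(x,y)|\le KL^{-3j}e^{-m|\mathbf x-\mathbf y|/L^{j+1}}$. Now $s^\cX$ is the spatial
periodization of $s^\cY$, and $L_{\rm sp}\ge L^n$. Therefore
\[
|s^\cX(x)-s^\cY(x)|\le Ke^{m|x|}\sum_{j<n}L^{-3j}\sum_{0\ne\mathbf z\in\Z^3}
e^{-mL^{n-j-1}|\mathbf z|}\le KL^{-3n}e^{m|x|}.
\]
On $\cY$, \eqref{eq:wood} gives $D_n^{-1}-S_n=B_nQ_nD_n^{-1}$. By \eqref{eq:q} and the proof of
Lemma \ref{lem:ops}.c, the moduli of the entries of its fibre at $k$ sum to at most
$\Gamma/|\mathbf k|^2$. This is integrable over $\mathbf k\in[-\pi,\pi]^3$. On the cylinder the
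$k_0$ integral in \eqref{eq:bloch} becomes a finite average, so the kernel of $D_n^{-1}-S_n$ is
bounded by $\Gamma$. Hence $|s^\cY(x)-\mathbf D_0^{-1}(x,0)|\le\Gamma L^{-3n}$.
\end{proof}

\end{document}
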